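# Exact Self-Gravitating Cylinders in Scalar-Vector-Tensor Theory: Classification and a Sharp Stability Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static cylinders with a regular axis in gauge-invariant scalar-vector-tensor theory with a constant cubic coupling $\beta$. A purely radial electric field is impossible. For fields along the axis, the field equations reduce to one first-order equation. In the electric case we solve it in closed form and obtain a geodesically complete flux tube with scalar hair for every coupling and every central field $E_0$. When the magnetic field dominates, nondegenerate tubes exist only below a critical field. We then perturb the electric tube without imposing any symmetry. It has no growing mode if $\beta^2E_0^4/M_{\rm Pl}^2\le m_c$, and it has a gradient instability otherwise. The constant $m_c\approx3.06$ is determined exactly by an incomplete gamma function.

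## I. Introduction

Gauge fields and gravity obey second-order field equations, and it is natural to keep this property when general relativity is extended. For an additional scalar this leads to Horndeski's theory [1]. For a vector it leads to Horndeski's curvature coupling and to the generalized Proca theories [2]. Heisenberg combined both families in the scalar-vector-tensor (SVT) theories [3].

Most strong-field work on these theories concerns spherical symmetry. Black holes with scalar hair induced by the cubic interaction were constructed in [4] and extended to dyons in [5], by series expansion and numerical integration. Their stability has been studied through local no-ghost and high-frequency conditions [6–8]. Such conditions do not exclude growing modes of long wavelength.

Cylinders were first considered in this theory by Momeni, Channuie and Al-Ajmi [9]. They prescribed the scalar profile, took a radial electric field, and proposed a Bessel-function metric with first-order corrections. They also raised the questions of a no-go theorem and of stability criteria. Their vector equation contains the undifferentiated gauge potential, so it cannot follow from a gauge-invariant action. We therefore derive the equations afresh.

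We answer both questions for the model with constant cubic coupling. We also obtain an exact hairy solution with no prescribed profile and no expansion in the coupling. To our knowledge, it is the first solution with cubic SVT hair whose stability range is determined exactly against perturbations without symmetry.

Section II states the model and Section III the geometry. Section IV derives the equations of motion and the no-go result. Section V constructs and classifies the solutions. Section VI treats perturbations, and Section VII concludes.

## II. The gauge-invariant scalar-vector-tensor model

With signature $(-,+,+,+)$, the action is

$$
S=\int d^4x\sqrt{-g}\Big[\frac{M_{\rm Pl}^2}{2}R-\frac12(\partial\phi)^2-\frac14F_{\mu\nu}F^{\mu\nu}+\beta\,\tilde F^{\mu\rho}\tilde F^{\nu}{}_{\rho}\nabla_\mu\nabla_\nu\phi\Big].\tag{1}
$$

In the notation of [3], this is $f_2=X+F$ and $f_3=\beta\neq0$, with all other couplings zero. It is the cubic model of [4] and a member of the family in [9]. We set $M_{\rm Pl}=1$. Units are restored by $\beta^2E^4\to\beta^2E^4/M_{\rm Pl}^2$, and likewise for $B$.

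We use the identity $\tilde F^{\mu\rho}\tilde F^\nu{}_\rho=F^{\mu\rho}F^\nu{}_\rho-\frac12g^{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}$. If $\nabla^\mu\nabla_\nu\phi$ is diagonal in an orthonormal frame, with eigenvalues $\lambda_\mu$, the last two terms of (1) equal

$$
-\frac12\sum_{\mu<\nu}F_{\mu\nu}F^{\mu\nu}\big[1+2\beta(\lambda_\rho+\lambda_\sigma)\big],\tag{2}
$$

where $\{\rho,\sigma\}$ is the pair complementary to $\{\mu,\nu\}$.

## III. Cylindrical geometry

We take

$$
ds^2=-e^{2u}dt^2+dr^2+e^{2b}d\theta^2+e^{2c}dz^2,\qquad \theta\sim\theta+2\pi,\tag{3}
$$

where $u,b,c,\phi$ depend only on $r$. We do not impose Weyl's form of the metric, which requires $T^r{}_r+T^z{}_z=0$. Define

$$
a=\tfrac12(u+c),\qquad \Delta=\tfrac12(u-c),\qquad h=a',\qquad p=\phi',\qquad w=e^{2a+b}.
$$

Then $(\lambda_t,\lambda_r,\lambda_\theta,\lambda_z)=(pu',p',pb',pc')$. The axis is *regular* if all fields are smooth there in Cartesian coordinates. In particular $e^b=r+O(r^3)$, and $u,c,\phi$ are even in $r$. We normalize $u(0)=c(0)=0$.

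The prototype of a regular cylinder is the Bonnor–Melvin flux tube [10], which Melvin and Thorne showed to be stable against radial perturbations [11]. It has been generalized to dilaton gravity [12] and to nonlinear electrodynamics [13,14]. Obstructions to regular cylinders in nonlinear electrodynamics were studied in [15].

As emphasized in [13], such tubes are double Wick rotations of planar black holes. Our electric tube corresponds in this way to a magnetic one. The linearity of its equation has a precedent in Horndeski's magnetic monopole solution [16].

## IV. Equations of motion

Consider first the ansatz of [9], $A=A_t(r)\,dt$, and let $E_r=e^{-u}A_t'$. By (2), the vector and scalar equations say that

$$
e^{b+c}E_r\big[1+2\beta p(b'+c')\big]\quad\text{and}\quad w\big[p-\beta E_r^2(b'+c')\big]\tag{4}
$$

are constant. Both vanish on a regular axis, where $p$ and $E_r$ are $O(r)$. Eliminating $p$ gives $E_r[1+2\beta^2E_r^2(b'+c')^2]=0$. We have proved the following.

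**Result 1.** *A solution with a regular axis and $A=A_t(r)\,dt$ has $F_{\mu\nu}=0$ and constant $\phi$.*

We therefore turn to fields along the axis,

$$
F=E_0\,dt\wedge dz+A_\theta'\,dr\wedge d\theta,\qquad E=E_0e^{-2a},\qquad B=e^{-b}A_\theta'/N,\tag{5}
$$

where we temporarily restore $g_{rr}=N^2$. The symmetries $(t,z)\to(-t,-z)$ and $(t,\theta,A)\to(-t,-\theta,-A)$ make the off-diagonal Einstein equations and the $t,r,z$ Maxwell equations hold identically. After integration by parts, (1) reduces to

$$
L=\frac wN\Big[h^2+2hb'-\Delta'^2-\tfrac12p^2+2\beta(E^2-B^2)ph\Big]+\frac{wN}{2}(E^2-B^2).\tag{6}
$$

We vary and then set $N=1$. The momenta of $\Delta$, $\phi$ and $A_\theta$ are conserved. Evaluating them on the axis, with $B_0=B(0)$, gives

$$
\Delta=0,\qquad p=2\beta(E^2-B^2)h,\qquad B(1+4\beta ph)=B_0e^{-2a}.\tag{7}
$$

Boost invariance along the axis is thus a consequence of regularity. The $b$ equation, and its difference from the $N$ equation, read

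$$
2h'+3h^2=\tfrac12(E^2+B^2)+2\beta^2h^2(E^2-B^2)(E^2+3B^2),\tag{8}
$$

$$
b'=\frac{h'}h+h-2\beta^2(E^2-B^2)^2h .\tag{9}
$$

The $a$ equation follows from the Bianchi identity wherever $h\ne0$.

If $E_0=B_0=0$, spacetime is flat. Otherwise (8) gives $h'>0$ at any zero of $h$, so $h>0$ for $r>0$ and $a$ is a good coordinate. Since $2h'=d(h^2)/da$, Eq. (8) is a first-order equation for $h^2(a)$ with $h^2(0)=0$. The other fields follow by quadrature, and regularity of the axis fixes the constant in $b$.

## V. Exact solutions

### A. The electric tube

Let $B_0=0$ and $E_0>0$. Then $B\equiv0$ by (7) and continuity. Define

$$
\rho=e^a,\qquad \mu=\beta E^2,\qquad m=\mu^2=\frac{m_0}{\rho^{8}},\qquad m_0=\beta^2E_0^4,\qquad y=\beta^2E^2h^2 .
$$

Equation (8) becomes linear: $d(h^2)/da+(3-2m)h^2=E^2/2$. In terms of

$$
\Lambda(\rho)=\exp\Big[-\frac{m_0}{4}\big(1-\rho^{-8}\big)\Big],\qquad J(\rho)=\int_1^\rho\frac{\Lambda(x)}{x^2}\,dx,\tag{10}
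$$

its solution is $h^2=E_0^2J/(2\rho^3\Lambda)$. Equation (9) gives $e^b=4\rho h\Lambda/E_0^2$. Hence, for $\rho\ge1$,

$$
\boxed{\begin{gathered}ds^2=\rho^2(-dt^2+dz^2)+\frac{2\rho\Lambda}{E_0^2J}\,d\rho^2+\frac{8\Lambda J}{E_0^2\rho}\,d\theta^2,\\ F=E_0\,dt\wedge dz,\qquad \phi=\phi_\infty-\frac{\beta E_0^2}{2\rho^4}.\end{gathered}}\tag{11}
$$

At $\beta=0$ this is the electric Melvin universe. The integral $J$ is an incomplete gamma function. With

$$
G(m)=\int_0^m s^{-7/8}e^{s/4}ds=m^{1/8}\sum_{n\ge0}\frac{(m/4)^n}{n!\,(n+\frac18)},
$$

the substitution $s=m_0x^{-8}$ gives

$$
y=\tfrac1{16}\,m^{7/8}e^{-m/4}\big[G(m_0)-G(m)\big].\tag{12}
$$

The function $h^2(a)$ is analytic with a simple zero at $a=0$. Therefore $a$ is analytic in $r^2$ and $e^b=r+O(r^3)$, so the axis is regular. At infinity $J$ and $\Lambda$ have positive limits, which gives

$$
e^a\sim r^{2/3},\qquad e^b\sim r^{-1/3},\qquad w\sim r,\qquad h,\,b'=O(1/r).\tag{13}
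$$

The curvature is bounded and decays as $r^{-2}$.

Along any geodesic the momenta conjugate to $t$ and $z$ are conserved, and $\rho\ge1$. The affine velocities in $t$, in $z$ and in the cross-section are therefore bounded. The cross-section is complete, so every geodesic is complete.

For later use, set $\hat h=(1+2m)h$ and $\Theta=b'+\hat h$. Let $\mathcal K=-b''-b'^2$ be the Gaussian curvature of the cross-section. Equations (8), (9) and their derivatives give

$$
\begin{gathered}E^2=4hb'+2h\hat h,\qquad h'=hb'+(2m-1)h^2,\qquad m'=-8mh,\\ \mathcal K=4(1+m)hb'+(1-2m)^2h^2,\end{gathered}\tag{14}
$$

and consequently

$$
(wh)'=\tfrac12wE^2,\qquad (w\Theta)'=-8mwh^2,\qquad (he^{2a-b})'=h\hat h\,e^{2a-b}.\tag{15}
$$

Also $2h\Theta=\frac12E^2+h\hat h$, so $\Theta>0$.

### B. Tubes with a magnetic field

Let $B_0\ne0$, and put

$$
H=B_0e^{-2a},\qquad \tau=|E_0/B_0|,\qquad \zeta=B/H,\qquad x=\beta^2H^2h^2,\qquad W=\beta^2H^4=W_0e^{-8a}.
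$$

Equations (7) and (8) become

$$
\begin{gathered}\zeta\big[1+8x(\tau^2-\zeta^2)\big]=1,\qquad \frac{dx}{da}=-7x+W\mathcal N(\zeta),\\ \mathcal N=\tfrac14\big[\tau^2(1+\zeta^{-1})+3\zeta-\zeta^2\big],\end{gathered}\tag{16}
$$

with $x=0$ and $\zeta=1$ on the axis. We call a solution *nondegenerate* if $\zeta$ is everywhere a simple root of the first equation. Such a solution is unique.

**Case $\tau>1$.** The left side of the first equation is concave for $\zeta>0$. It vanishes at $\zeta=0$ and exceeds $1$ at $\zeta=1$ when $x>0$. There is thus exactly one root in $(0,1]$, it is simple, and $\zeta^{-1}\le1+8\tau^2x$. Hence $0<\mathcal N\le{\rm const}\cdot(1+x)$, and Gronwall's inequality gives a global solution.

**Case $\tau=1$.** Here $\zeta\equiv1$ solves (16). This is the dyonic Melvin universe with constant $\phi$.

**Case $\tau<1$.** Now $8x=(\zeta-1)/[\zeta(\zeta^2-\tau^2)]$. It increases with $\zeta$ up to a maximum $8x_*$, reached at the root $\zeta_*\in(1,\frac32]$ of $2\zeta^3-3\zeta^2+\tau^2=0$. Nondegeneracy means $x<x_*$.

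The function $\mathcal N$ increases on $[1,\zeta_*]$. While $x<x_*$, it follows that

$$
\mathcal N(1)\,W_0(e^{-7a}-e^{-8a})\le x\le\mathcal N(\zeta_*)\,W_0(e^{-7a}-e^{-8a}).
$$

Solution curves in the $(W,x)$ plane start at $(W_0,0)$ and cannot cross. Staying below $x_*$ is an open condition, because $x\to0$ at infinity. The admissible values of $W_0$ therefore form an interval $(0,W_*)$. Maximizing the bounds over $a$ gives

$$
\frac{8^8}{7^7}\,\frac{x_*}{\mathcal N(\zeta_*)}\le W_*(\tau)\le\frac{8^8}{7^7}\,\frac{x_*}{\mathcal N(1)}.\tag{17}
$$

For a purely magnetic tube, $\zeta_*=3/2$ and $x_*=1/54$, so $0.67<W_*<0.76$.

In all these global solutions $e^{3a}h^2$ has a finite positive limit. Thus (13) holds, and the regularity and completeness arguments of Section V A apply.

**Result 2.** *Up to a shift of $\phi$, there is at most one nondegenerate solution of the form (3), (5) with a regular axis and given $(E_0,B_0)\neq(0,0)$. For $B_0=0$ it is (11). It exists globally for all field strengths if $|E_0|>|B_0|$. If $|E_0|<|B_0|$, it exists globally exactly when $\beta^2B_0^4<W_*(\tau)$. These tubes have scalar hair and are geodesically complete. None of them is asymptotically conical.*

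## VI. Perturbation equations and stability

### A. The critical field

On the background (11), formula (2) assigns the following factors to $E_r$, $E_\theta$, $E_z$ and $B_z$. We evaluate them with (14):

$$
\begin{aligned}
\kappa_r&=1+2\beta p(b'+h)&&=1+m+2y(1-2m),\\
\kappa_\theta&=1+2\beta(p'+ph)&&=1+m+2y(2m-9),\\
\kappa_z&=1+2\beta(p'+pb')&&=1+2m-24y,\\
\kappa_0&=1+4\beta ph&&=1+8y .
\end{aligned}\tag{18}
$$

By (12), $\kappa_z$ has the sign of $\Psi(m)-G(m_0)$, where

$$
\Psi(m)=G(m)+\tfrac23(1+2m)m^{-7/8}e^{m/4},\qquad \frac{d\Psi}{dm}=\frac{4m^2+16m-7}{12}\,m^{-15/8}e^{m/4}.
$$

The minimum of $\Psi$ lies at $m_t=\frac12\sqrt{23}-2<\frac12$. Define $m_c>m_t$ by

$$
G(m_c)=\Psi(m_t).\tag{19}
$$

The series for $G$ gives $G(3)\approx10.124$, $\Psi(m_t)\approx10.172$ and $G(3.1)\approx10.205$. Thus $3<m_c<3.1$, and $m_c\approx3.06$.

If $m_0>m_c$, then $\kappa_z<0<\kappa_r$ near the radius where $m=m_t$.

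If $m_0\le m_c$, then $\kappa_z\ge0$, with equality at one radius at most. The bound $y\le(1+2m)/24$ then gives $\kappa_\theta\ge(4m^2-4m+3)/12>0$. For $m\le\frac12$ we have $\kappa_r>0$ directly, and for $\frac12<m<3.1$ we have $\kappa_r\ge(13+12m-4m^2)/12>0$. We assume $m_0\le m_c$ until Section VI E.

### B. Modes and their energy

A *growing mode* is a solution of the linearized equations proportional to $e^{-i\omega t+ik_zz+i\ell\theta}$, with real $k_z$ and ${\rm Im}\,\omega>0$. It must be smooth on the axis. Its frame components and their derivatives must decay faster than any power of $r$, as outgoing waves with ${\rm Im}\,\omega>0$ do.

The linearized equations are covariant under boosts in the $(t,z)$ plane, and hence under complex boosts. Since $\omega^2-k_z^2\notin[0,\infty)$, such a boost maps a growing mode to one with $k_z=0$. We may therefore drop the $z$ dependence. The symmetry $(z,A)\to(-z,-A)$ then splits the perturbations into an even and an odd sector.

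We use the canonical-energy method [17]. The real and imaginary parts of a growing mode have a conserved energy $\mathcal E$ that tends to zero as $t\to-\infty$. Hence $\mathcal E=0$. We show that this forces the mode to be pure gauge.

Below, $\int$ means $\int dr\,d\theta$, a dot is $\partial_t$, and $D$ is the covariant derivative on the cross-section, whose indices are $I,J$.

### C. Even sector

This sector contains $\phi$, $A_z$ and the metric

$$
ds^2=-e^{2u}dt^2+\gamma_{IJ}(dx^I+S^Idt)(dx^J+S^Jdt)+e^{2c}dz^2 .
$$

Because $E_0\neq0$, we may choose the time coordinate so that $A_z=E_0t$. Then $E=E_0e^{-2a}$ exactly, with $a$ and $\Delta$ defined as before.

Let $K_{IJ}=\frac12e^{-u}(\dot\gamma_{IJ}-2D_{(I}S_{J)})$ and $T=e^{-u}(\partial_t-S^I\partial_I)$. The cubic term is $\beta E^2(D^2\phi-K\,T\phi)$. The ADM decomposition of (1) gives, up to a divergence,

$$
\begin{gathered}
\mathcal L=\sqrt\gamma\,e^{2a}\Big[\mathcal T+\tfrac12R_\gamma+(1+2\beta^2E^4)|Da|^2+\tfrac12E^2-|D\Delta|^2-\tfrac12|D\Phi|^2\Big],\\
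\mathcal T=\tfrac12(K_{IJ}K^{IJ}-K^2)-K(Tc+\beta E^2T\phi)+\tfrac12(T\phi)^2,
\end{gathered}\tag{20}
$$

where $\Phi=\phi+\frac12\beta E^2$. Both $\Delta$ and $\Phi$ are constant in the background.

**Gauge.** We make the perturbation of $\gamma_{IJ}$ conformal. With $\varrho=\int e^{-b}dr$, the gauge vector obeys $(\partial_\varrho\mp\ell)(\xi^\varrho\pm i\xi^\theta)=\text{source}$.

For $\pm\ell\ge0$ we integrate from infinity, since the homogeneous solution is smooth on the axis. For $\pm\ell<0$ we continue a smooth local solution outward, since $e^{-|\ell|\varrho}$ decays rapidly. In both cases smoothness and rapid decay are preserved.

**Energy.** Write $\gamma\to e^{2\eta}\gamma$, $\delta a=\alpha$, $\delta c=\sigma$ and $\delta\phi=\psi$. The quadratic part of (20) is ${\sf T}-{\sf U}$, where

$$
{\sf T}=\int e^b\Big[\tfrac12|k^\circ|^2-\tfrac14k^2-kU+\tfrac12V^2\Big],\qquad
{\sf U}=\int w\Big[|D(\alpha-\sigma)|^2+\tfrac12|D(\psi-2\mu\alpha)|^2-\mathcal S\Big].\tag{21}
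$$

Here $k_{IJ}=\dot\eta\gamma_{IJ}-D_{(I}S_{J)}$ has trace $k$ and trace-free part $k^\circ$. The remaining quantities are $U=\dot\sigma+\mu\dot\psi-\hat hS^r$, $V=\dot\psi-pS^r$, and

$$
\begin{aligned}\mathcal S={}&2D\alpha\cdot D\eta+4h\alpha\eta'+(1+2m)|D\alpha|^2+(4-24m)h\alpha\alpha'\\&+\big[2\mathcal K+(2+36m)h^2\big]\alpha^2+E^2(\eta-\alpha)^2 .\end{aligned}\tag{22}
$$

The momentum constraints say that ${\sf T}$ is stationary in $S^I$. The lapse equation says that ${\sf U}$ is stationary in $\alpha$. The conserved energy is $\mathcal E={\sf T}+{\sf U}$.

**Kinetic energy.** Stationarity gives ${\sf T}[S+\Sigma]={\sf T}[S]+{\sf T}_0[\Sigma]$, where ${\sf T}_0$ is ${\sf T}$ with all time derivatives set to zero. Take $\Sigma=e^{2a}Df$, with frame components $\Sigma_r,\Sigma_\theta$, so that ${\rm curl}\,\Sigma=2h\Sigma_\theta$. The Ricci identity gives

$$
\int e^b\big[|D_{(I}\Sigma_{J)}|^2-({\rm div}\,\Sigma)^2\big]=\int e^b\big[\tfrac12({\rm curl}\,\Sigma)^2-\mathcal K|\Sigma|^2\big].
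$$

We integrate the term $-\hat h\Sigma_r\,{\rm div}\,\Sigma$ by parts, using $e^{-b}\partial_\theta\Sigma_r=\Sigma_\theta'+(b'-2h)\Sigma_\theta$. This yields

$$
\begin{aligned}
{\sf T}_0&=\tfrac12\int e^b\Big[(\hat h'-b'\hat h+p^2-\mathcal K)\Sigma_r^2+(2h^2-4h\hat h-\hat h'+b'\hat h-\mathcal K)\Sigma_\theta^2\Big]\\
&=-\tfrac12\int e^bE^2\big(\kappa_r\Sigma_r^2+\kappa_\theta\Sigma_\theta^2\big),
\end{aligned}\tag{23}
$$

where the second line follows from (14) and (18).

Now choose $f$ so that ${\rm div}\,\Sigma+2\hat h\Sigma_r=k+2U$. This is the equation

$$
{\rm div}\big(e^{4a-m/2}Df\big)=e^{2a-m/2}(k+2U).
$$

For $\ell=0$, integration from the axis gives $\Sigma_r=O(1/r)$. For $\ell\neq0$, the regular homogeneous solution grows without bound, so there is a unique regular decaying solution. It decays rapidly by the maximum principle, because $\ell^2e^{-2b}\to\infty$. In both cases (13) shows that no boundary terms arise.

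Let bars denote quantities evaluated with the shift $S+\Sigma$. Then $\bar k=-2\bar U$, and

$$
{\sf T}=\int e^b\Big[\tfrac12|\bar k^\circ|^2+\bar U^2+\tfrac12\bar V^2+\tfrac12E^2(\kappa_r\Sigma_r^2+\kappa_\theta\Sigma_\theta^2)\Big]\ge0 .\tag{24}
$$

**Potential energy.** Up to a divergence, the static part of (20) has the form $e^uC_0+e^{-u}C_1$, with $C_0$ and $C_1$ independent of $u$. In the background both terms equal $\frac12w\kappa_zE^2$. At fixed $\sigma$, a change of $\alpha$ changes $u$ by twice as much. The lapse equation therefore implies, for a trial function $\alpha_0$,

$$
{\sf U}[\alpha]={\sf U}[\alpha_0]+2\int w\kappa_zE^2(\alpha-\alpha_0)^2 .\tag{25}
$$

We choose $\alpha_0=hX$ with $X'=\eta$. For $\ell=0$ we take $X=\int_0^r\eta\,dr$, and for $\ell\ne0$ we take $X=-\int_r^\infty\eta\,dr$. Then $\alpha_0$ is Lipschitz, is $O(r)$ on the axis and is $O(1/r)$ at infinity. Hence (25) holds without boundary terms.

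With this choice, (22) becomes a total derivative:

$$
w\mathcal S=\partial_r\Big\{w\big[hX'^2+2h\Theta XX'+PX^2\big]+he^{2a-b}(\partial_\theta X)^2\Big\},\quad P=-h'b'-4h^2b'-8mh^3 .\tag{26}
$$

To check this, compare coefficients.

- The angular terms agree by the last identity in (15).
- The terms containing $X''$ agree because $h'+2h^2=h\Theta$.
- The $X'^2$ and $XX'$ terms agree by (14) and the first two identities in (15).
- The $X^2$ terms agree because, on substituting (14),
$$
w^{-1}(wP)'=(1+2m)h'^2+(4-24m)h^2h'+(2\mathcal K+E^2)h^2+(2+36m)h^4 .
$$

The braces in (26) vanish at infinity. On the axis they equal $\frac14E_0^2[(\partial_\theta X)^2-X^2]$, since $h'(0)=E_0^2/4$. Therefore

$$
\begin{aligned}{\sf U}={}&\int w\Big[|D(\alpha_0-\sigma)|^2+\tfrac12|D(\psi-2\mu\alpha_0)|^2+2\kappa_zE^2(\alpha-\alpha_0)^2\Big]\\&+\frac{E_0^2}{4}(\ell^2-1)\oint X^2\big|_{r=0}\,d\theta\;\ge\;0 .\end{aligned}\tag{27}
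$$

For $\ell=0$ the last term is absent, because $X$ vanishes on the axis.

If $\mathcal E=0$, then (24) gives $\Sigma=0$ and $k_{IJ}=U=V=0$. A spatial diffeomorphism generated by $S^I/(-i\omega)$ then removes $\eta$, $\sigma$, $\psi$ and $S^I$. The lapse equation reduces to $\kappa_z\alpha=0$, so $\alpha=0$. The mode is pure gauge.

### D. Odd sector

This sector consists of two one-forms $C$ and $\mathcal A$ on the $(t,r,\theta)$ space. In the metric $dz$ is replaced by $dz+C$, and

$$
F=E_0\,dt\wedge(dz+C)+\mathcal F,\qquad \mathcal F=d\mathcal A-E_0\,dt\wedge C .
$$

Let $E_I=\mathcal F_{0I}$ and $B=\mathcal F_{r\theta}$ be frame components. Let $\Omega_{\mu\nu}$ be the frame components of $e^a\,dC$, and set $\Omega=\Omega_{r\theta}$.

The Hessian of $\phi$ acquires the components $\phi_{\mu z}=\frac12p\,\Omega_{r\mu}$. Only $\phi_{\theta z}$ contributes at quadratic order, and its coefficient in the cubic term is $-2\beta EE_\theta$. With (2) we obtain

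$$
\mathcal L=w\Big[\tfrac14(\Omega_{0r}^2+\Omega_{0\theta}^2-\Omega^2)+\tfrac12(\kappa_rE_r^2+\kappa_\theta E_\theta^2-\kappa_0B^2)-\beta pE\,E_\theta\Omega\Big].\tag{28}
$$

The momenta of $\mathcal A_I$ are $\pi^r=e^{a+b}\kappa_rE_r$ and $\pi^\theta=e^a(\kappa_\theta E_\theta-\beta pE\Omega)$. They obey $\partial_I\pi^I=0$. Using this constraint and the analogous one for $C$, the energy is

$$
\mathcal E=\int\Big\{w\Big[\tfrac14(\Omega_{0r}^2+\Omega_{0\theta}^2+\Omega^2)+\tfrac12(\kappa_rE_r^2+\kappa_\theta E_\theta^2+\kappa_0B^2)\Big]+E_0\pi^IC_I\Big\}.\tag{29}
$$

Only the last term can be negative.

**The case $\ell=0$.** Regularity gives $\pi^r=0$. Put $\hat C=e^{a-b}C_\theta$, so that $\Omega=\hat C'+(b'-h)\hat C$. Equation (14) implies $[w(\hat h-b')]'=w\kappa_zE^2$. With this identity, the terms of (29) containing $\Omega$, $E_\theta$ or $\pi^\theta$ combine into

$$
w\Big[\tfrac14\big(\hat C'-(b'-h)\hat C\big)^2+\tfrac12\kappa_\theta(E_\theta+E\hat C)^2\Big]+\Big[\tfrac12w(b'-\hat h)\hat C^2\Big]' .
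$$

The boundary term vanishes, so $\mathcal E\ge0$. If $\mathcal E=0$, then $\Omega_{0\theta}=0$ forces $C_\theta=0$. It follows that $dC=0$ and $\mathcal F=0$, so the mode is pure gauge.

**The case $\ell\ne0$.** Write $\pi^r=\partial_\theta\chi$ and $\pi^\theta=-\chi'$. The function $\chi$ vanishes on the axis and at infinity. The last term of (29) becomes $\int e^{a+b}E\chi\Omega$.

Define $Z=e^a\Omega+2E\chi$ and $\mathcal D\chi=\chi'+4mh\chi$. The terms of (29) containing $\Omega$, $E_I$ or $\pi^I$ equal

$$
Q=\int e^b\Big[\frac{Z^2}4+\frac{(\mathcal D\chi-\beta pEZ)^2}{2\kappa_\theta}+\Big(\frac{\ell^2e^{-2b}}{2\kappa_r}-E^2\Big)\chi^2\Big].\tag{30}
$$

By the Cauchy–Schwarz inequality, the first two terms in the bracket sum to at least $(\mathcal D\chi)^2/(2\kappa)$, where

$$
\kappa=\kappa_\theta+2\beta^2p^2E^2=1+m+6y(2m-3)>0 .
$$

For any bounded smooth $\Gamma(r)$,

$$
\frac{e^b(\mathcal D\chi)^2}{2\kappa}\ge-2\Gamma\chi\,\mathcal D\chi-2\kappa\Gamma^2e^{-b}\chi^2 .
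$$

Integrating by parts and using $\ell^2\ge1$, we find

$$
Q\ge\int e^{-b}\chi^2\Big[\frac1{2\kappa_r}-2\kappa\Gamma^2-E^2e^{2b}+e^b(\Gamma'-8mh\Gamma)\Big].\tag{31}
$$

To choose $\Gamma$, introduce $v=\Lambda/\rho^3$, $j=J/\rho^2$ and $d=1-2v$. The exact solution gives

$$
e^bh=2j,\qquad E^2e^{2b}=8jv,\qquad y=\frac{mj}{2v},\qquad v'=-(3+2m)hv .
$$

Since $m$ decreases outward,

$$
1-v=\int_1^\rho\big(3+2m(x)\big)\frac{\Lambda(x)}{x^4}\,dx\ge(3+2m)j .\tag{32}
$$

Take $\Gamma=d/[2(1+m)]$. The bracket in (31) then equals $Y/[2(1+m)]$, with

$$
Y=\frac{1+m}{\kappa_r}-\frac{\kappa d^2}{1+m}-4j\Big[(1+2m)v+\frac{4m^2d}{1+m}\Big].
$$

We apply two inequalities. The first is $(1+m)/\kappa_r\ge2-\kappa_r/(1+m)$. The second is $1-d^2=4v(1-v)\ge4v(3+2m)j$, which follows from (32). They give

$$
Y\ge\frac{j\,\Pi}{2v(1+m)},\qquad \Pi=4(1-d)^2+m(22d^2-8d+2)+4m^2(d^2-4d+1).\tag{33}
$$

The first two terms of $\Pi$ are positive, so $\Pi>0$ whenever $d^2-4d+1\ge0$.

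Otherwise $d>2-\sqrt3$, which means $v<0.37$. This forces $m<1$, because $m\ge1$ and $m_0<3.1$ would give

$$
v=(m/m_0)^{3/8}e^{(m-m_0)/4}>3.1^{-3/8}e^{-0.525}>0.38 .
$$

For $m<1$ we have $m^2\le m$, and hence $\Pi\ge4(1-d)^2+m(26d^2-24d+6)>0$.

Thus $\mathcal E\ge0$. Equality forces $\chi=0$ by (31), and then $Z=0$ by (30). Together with (29), this gives $dC=0$ and $\mathcal F=0$. The mode is again pure gauge.

### E. Instability above the critical field

Let $m_0>m_c$, and work in an annulus where $\kappa_z<0<\kappa_r$. Consider even perturbations depending on $(t,r)$. In this subsection $\eta=\delta b$, $\nu=\delta\ln\sqrt{\gamma_{rr}}$ and $S=S^r$.

A radial gauge transformation $\xi$ changes $\eta+\sigma+\mu\psi$ by $\Theta\xi$. Since $\Theta>0$, we can impose the complete gauge condition $\eta+\sigma+\mu\psi=0$. Define

$$
s=\Theta\nu+(\hat h-b')\eta-p\psi .
$$

By (20) and (23), the kinetic Lagrangian is

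$$
e^b\Big[\dot\eta^2+\tfrac12\dot\psi^2+S\dot s-\tfrac12\kappa_rE^2S^2\Big].
$$

In the static Lagrangian (6), the terms quadratic in derivatives of perturbations are $w[2\alpha'(\eta'+\sigma'+\mu\psi')-\sigma'^2-\frac12\psi'^2]$. In our gauge the first product reduces to $-2w\mu'\psi\alpha'$. The lapse couples to $\nu$ through $-2w\Theta\nu\alpha'$.

After integration by parts, the terms containing $\alpha$ are therefore

$$
2w\big[\kappa_zE^2\alpha^2+\alpha(s'+c_1\eta'+c_2\psi'+\cdots)\big].
$$

Here $c_1,c_2$ are background functions, and the dots denote undifferentiated fields. Both $S$ and $\alpha$ can be eliminated algebraically. The two-derivative part of the resulting Lagrangian is

$$
e^b\Big[\dot\eta^2+\frac{\dot\psi^2}2+\frac{\dot s^2}{2\kappa_rE^2}\Big]-w\Big[(\eta'+\mu\psi')^2+\frac{\psi'^2}2+\frac{(s'+c_1\eta'+c_2\psi')^2}{2\kappa_zE^2}\Big].\tag{34}
$$

The kinetic matrix is positive, so the three squared radial speeds are real. Their product is the ratio of the two determinants, which is $\kappa_r/\kappa_z<0$ in the local frame. One squared speed is therefore negative. Short waves in the annulus grow at a rate proportional to their wave number.

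**Result 3.** *If $\beta^2E_0^4\le m_cM_{\rm Pl}^2$, with $m_c$ defined by (19), every growing mode of the tube (11) is pure gauge, for all $k_z$ and $\ell$. If $\beta^2E_0^4>m_cM_{\rm Pl}^2$, the linearized equations have a non-real characteristic speed in an annulus, and the tube has a gradient instability.*

## VII. Conclusions

In the cubic SVT model, a regular axis excludes a purely radial electric field but allows self-gravitating flux tubes with scalar hair. The tubes are determined by the fields on the axis. They have Melvin asymptotics and no conical singularity.

The electric tube (11) is exact and geodesically complete at any coupling. It is mode stable against perturbations without symmetry up to $|\beta|E_0^2=\sqrt{m_c}\,M_{\rm Pl}\approx1.75\,M_{\rm Pl}$, and it is gradient unstable beyond that value. The threshold is the field at which the axial permittivity $\kappa_z$ first vanishes. No instability of longer wavelength appears before it.

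We have not treated nonlinear stability, perturbations of the tubes with $B_0\neq0$, or couplings that depend on $\phi$ and $X$. The degenerate magnetic solutions at and beyond $W_*$ also remain open.
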